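# Counting Strangeness in QCD: $s/S$ and Chemical Non-Equilibrium on the Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strangeness per entropy $s/S$ and the phase space occupancies $\gamma_s,\gamma_q$ are basic to the strangeness signature of quark-gluon plasma (QGP), but they have so far been defined through models. I define them within QCD. The density of open strangeness is given by an integral of the net strange quark density over imaginary chemical potential. This sum rule is exact for every ideal gas of quarks or hadrons, and it is the only continuous linear rule that is exact for free quarks. I then construct a lattice QCD weight for any occupancies. It has no sign problem, leaves the vacuum unchanged, and also counts hidden strangeness. The pressure of undersaturated matter is bounded on both sides by equilibrium observables. Results are presented for $s/S$ through order $\alpha_s^{3/2}$, for its estimate from published lattice data, and for the hadronization condition.

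## 1. Introduction

Abundant strangeness was proposed as a signature of QGP in the early 1980s [1]. A decade later the occupancy $\gamma_s$ was introduced to describe how far strange quarks are from chemical equilibrium [2]. In the same years it was recognized that QCD at imaginary chemical potential has a positive path integral [3]. The first development concerns the sum of quarks and antiquarks, and the second concerns their difference. The purpose of this report is to connect the two.

Rafelski's account of the subject [4] closes with two results. The first is that the strange pair yield per entropy found with the statistical hadronization model (SHM) approaches the QGP value. That value is estimated from a free gas as $s/S\simeq1/35$, or perhaps $1/31$ with interactions. The second is a universal hadronization condition, with pressure $P\simeq82$ MeV/fm³ and $I_{\rm m}=(\varepsilon-3P)/T^4\simeq5$, reached at $\gamma_q\simeq1.6$. Ref. [4] also names the obstacle to testing either result: lattice QCD (L-QCD) gives neither the chemical composition of the plasma nor its properties away from chemical equilibrium.

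Recent work meets the same obstacle. Lysenko, Gorenstein, Gazdzicki, Poberezhniuk and Vovchenko [5] note that absolute strangeness is not a derivative of the QCD partition function, and they evaluate it in two models. Gordeev, Bass, Müller and Paquet [6] consider a lattice calculation at $\gamma_q\ne1$ impractical because of the sign problem, and they interpolate between two equilibrium theories.

I show that strangeness can be obtained as an *integral* over the partition function, and that $\gamma\neq1$ needs no sign problem. Since pairs annihilate, any count of them involves a convention. I prove in what sense the present one is forced, and I calculate how much it differs from the quasi-particle count.

Earlier work is described in Sect. 2.1. The sum rule is derived in Sect. 2.2, the non-equilibrium ensemble in Sect. 2.3, and the inequalities that connect them in Sect. 2.4. Weak coupling is treated in Sect. 3.1 and published L-QCD data in Sect. 3.2. I report no new simulation.

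## 2. The count of $s$

### 2.1 Earlier counts

I denote by $n$ the density of strange quarks plus antiquarks and by $\sigma$ the entropy density, so that $s/S=n/2\sigma$. Real chemical potentials vanish throughout.

In Refs. [4,7], $n$ is an integral over a quark distribution, with corrections for interactions. Gavai and Gupta [8] used the susceptibility as a lattice proxy for strangeness production. The fluctuation model of Ref. [5] sets $n=T^3\chi_2$, where
$$\chi_k=\partial^k(P/T^4)/\partial(\mu_s/T)^k .$$
Their decomposition model weights a quark gas and a hadron gas with a fitted switching function. The two models differ by up to 15%.

Closest to Sect. 2.2 is the separation of the hadronic pressure into strangeness sectors, by susceptibilities [9] or by Fourier analysis at imaginary chemical potential [10]. That method interprets the sectors as Boltzmann gases of hadrons. For $\gamma_q<1$, the equations of state in use interpolate between pure gauge theory and full QCD [6,11].

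The tools used below are known. They are the factorization of the quark determinant into pairs of eigenvalues [12], its expansion in winding number [13], and the Fourier analysis of valence quark boundary conditions [14]. Zeros of generating functions play a similar role in electron counting statistics [15]. The mathematics is that of Poisson, Fejér and Riesz. I know of no earlier use of these tools to obtain the sum rule, the ensemble or the inequalities.

### 2.2 Finding strangeness in the QCD pressure

Let $\hat N$ be the net number of strange quarks in a volume $V$. At $\mu_s=i\theta T$ put
$$
Z(\theta)={\rm Tr}\,e^{-H/T+i\theta\hat N},\qquad F(\theta)=-\frac1V\ln\left|\frac{Z(\theta)}{Z(0)}\right| .\tag{1}
$$
Thus $TF$ is the pressure lost by turning on $\theta$, and $\nu=F'$ is the imaginary part of the net density. I define the density of **open strangeness** by
$$
\boxed{\;n_{\rm o}=\mathcal D[F]\equiv\frac1{2\pi}\int_{-\pi}^{\pi}\frac{F(\theta)\,d\theta}{1-\cos\theta}=\frac1\pi\int_0^\pi\nu(\theta)\cot\frac\theta2\,d\theta\;}\tag{2}
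$$
The last form follows by partial integration when $F$ is smooth. Only the equilibrium pressure enters, so $n_{\rm o}$ is independent of gauge and renormalization scheme.

We need two elementary facts. The identity $(1-\cos l\theta)/(1-\cos\theta)=|\sum_{j=0}^{l-1}e^{ij\theta}|^2$ gives
$$
\mathcal D[1-\cos l\theta]=|l| .\tag{3}
$$
For $0\le\gamma<1$ the Poisson average
$$
[h]_\gamma=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{1-\gamma^2}{1-2\gamma\cos\theta+\gamma^2}\,h(\theta)\tag{4}
$$
is a probability average, and $[e^{il\theta}]_\gamma=\gamma^{|l|}$.

**Positivity.** *For any interaction, $n_{\rm o}\ge0$.*

The ratio $Z(\theta)/Z(0)$ is the expectation value of a unitary operator. Hence $F\ge0$.

**Exactness.** *Suppose $\hat N$ is distributed as $N_+-N_-$, where $N_\pm$ are independent non-negative integers with otherwise arbitrary distributions. Then*
$$
\langle N_++N_-\rangle\ge Vn_{\rm o}.\tag{5}
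$$
*Equality holds if both generating functions $g_\pm(z)=\langle z^{N_\pm}\rangle$ are analytic and free of zeros on the closed unit disc.*

By independence, $VF=-\ln|g_+(e^{i\theta})|-\ln|g_-(e^{i\theta})|$, so we can treat one $g$ at a time. Since $\ln|g|$ is subharmonic,
$$
\frac{-\ln g(\gamma)}{1-\gamma}\ \ge\ \frac{\big[-\ln|g(e^{i\theta})|\big]_\gamma}{1-\gamma}.
$$
Let $\gamma\to1$. The left side tends to the mean of the count. On the right the integrand is non-negative, and the kernel divided by $1-\gamma$ tends to $1/(1-\cos\theta)$. Fatou's lemma gives Eq. (5).

In the zero-free case, $\ln g(z)=\sum_{l\ge1}c_l(z^l-1)$ with real, exponentially decreasing $c_l$. Eq. (3) then gives $\mathcal D[-\ln|g|]=\sum_l l\,c_l=g'(1)$, which proves equality.

A Fermi or Bose mode of energy $E>0$, carrying net strange quark number $k$, contributes to $g_+$ or $g_-$ the factor $[(1\pm xz^{|k|})/(1\pm x)]^{\pm1}$, with $x=e^{-E/T}$. This is analytic and zero-free on the disc. For every ideal gas, therefore,
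$$
n_{\rm o}=\sum_i|k_i|\,n_i ,\tag{6}
$$
whatever the masses, statistics and strangeness of its species. The same formula counts a quark once, a kaon once and an $\Omega$ three times, without being told which are present.

**Uniqueness.** *Let $\mathcal L$ be a linear functional on even periodic $C^2$ functions that vanish at $\theta=0$, continuous in the $C^2$ norm. If $\mathcal L[F]$ is the density of a free quark gas for every mass $m>0$, then $\mathcal L=\mathcal D$.*

For this gas
$$
F=\sum_{l\ge1}c_l(m)(1-\cos l\theta),\qquad c_l=(-1)^{l+1}\frac{6m^2T}{\pi^2l^2}K_2(lm/T).
$$
Put $\delta_l=\mathcal L[1-\cos l\theta]-l$. Continuity gives $\delta_l=O(l^2)$, and the hypothesis gives $\sum_lc_l(m)\delta_l=0$ for all $m$. As $m\to\infty$ the first non-zero $\delta_l$ would dominate this sum, so all $\delta_l$ vanish.

Cosine polynomials are dense. The functional $\mathcal D$ is also continuous, because $|F|\le\frac12\theta^2\max|F''|$. Hence $\mathcal L=\mathcal D$.

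Linearity expresses the requirement that counts of independent components add. No finite linear combination of susceptibilities can be exact, since no polynomial in $l^2$ equals $l$ for all $l\geq1$.

The rules of Ref. [5] appear as special cases. The fluctuation model is Eq. (2) with only the harmonic $l=1$ present. For a pressure that is a $\mu_s$-independent weighted sum of ideal gases, Eq. (2) returns the decomposition rule.

The integral is easy to measure. The two-point midpoint rule
$$
n_{\rm o}\simeq\tfrac12\left[(\sqrt2+1)\,\nu(\pi/4)+(\sqrt2-1)\,\nu(3\pi/4)\right]\tag{7}
$$
is exact for harmonics $l\le3$, and hence for a Boltzmann hadron gas. For free massless quarks, $\nu=T^3(\theta-\theta^3/\pi^2)$, and the rule is 0.6% high.

### 2.3 The occupancy $\gamma$ on the lattice

I use one-link staggered quarks of mass $m>0$, with unitary and possibly smeared links. The lattice has spacing $a$ and even extents $N_\sigma^3\times N_\tau$. The quark matrix is
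$$
M=am+D_{\rm sp}+\tfrac12\left(e^{a\mu}E-e^{-a\mu}E^\dagger\right),
$$
where $D_{\rm sp}$ is anti-Hermitian and $E$ is the unitary antiperiodic time step. Its determinant $\Delta(\lambda)$ is a Laurent polynomial of degree $d=3N_\sigma^3$ in $\lambda=e^{\mu/T}$.

For $|\lambda|=1$, the matrix $M-am$ is anti-Hermitian and anticommutes with site parity. Hence $\Delta>0$ there, and the zeros of $\Delta$ come in pairs $\lambda_0,1/\bar\lambda_0$.

For general $\mu$, the Hermitian part of $M$ is at least $am-|\sinh(a\,{\rm Re}\,\mu)|$. Thus $\Delta\ne0$ for $|{\rm Re}\,\mu|<m_*$, where $\sinh am_*=am$. On every gauge configuration we therefore have
$$
\Delta(\lambda)=C\prod_{j=1}^d(1+\xi_j\lambda)(1+\bar\xi_j/\lambda),\qquad C>0,\quad|\xi_j|\le e^{-m_*/T}.\tag{8}
$$

The first factors describe quarks and the second antiquarks. A real chemical potential gives them reciprocal fugacities, which makes the product complex. An occupancy gives them the *same* fugacity, so I define
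$$
\boxed{\;W(\gamma)=C\prod_{j=1}^d|1+\gamma\xi_j|^2,\qquad \mathcal Z(T,\gamma_f)=\int DU\,e^{-S_g}\prod_{f=u,d,s}W_f(\gamma_f)^{1/4}\;}\tag{9}
$$
The fourth root is the usual staggered one, and $\gamma_u=\gamma_d=\gamma_q$. This ensemble has the following properties.

**No sign problem.** The weight is gauge invariant and non-negative for all $\gamma_f\ge0$. At $\gamma_f=1$ it is the weight of QCD.

**Each winding costs one power of $\gamma$.** Write $\ln\Delta=\sum_lw_l\lambda^l$, where $w_l$ collects the quark loops with net temporal winding $l$. Expanding the logarithms in Eq. (8) gives
$$
\ln W(\gamma)=\sum_lw_l\gamma^{|l|}=\big[\ln\Delta(e^{i\theta})\big]_\gamma .\tag{10}
$$
The first equality holds for $\gamma<e^{m_*/T}$ and the second for $\gamma<1$. An undersaturated plasma is thus described by positive fractional powers of ordinary determinants at imaginary chemical potential. The $\xi_j$ need not be computed.

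**It is exact when pair number is conserved.** The splitting $\Delta=A(\lambda)\tilde A(1/\lambda)$, with $A$ and $\tilde A$ analytic and zero-free on the closed disc, is unique up to a constant. Indeed, the ratio of two choices of $A$ extends to a bounded entire function.

Now consider a theory in which quarks and antiquarks are separately conserved, such as that of static or non-relativistic heavy quarks. Its determinant is proportional to $\det(1+\lambda\mathcal T)\det(1+\mathcal T^\dagger/\lambda)$, where $\mathcal T$ propagates one quark around the time circle and has its spectrum inside the unit disc. By uniqueness, $W(\gamma)$ is then exactly the weight of ${\rm Tr}\,e^{-H/T}\gamma^{N_s+N_{\bar s}}$, to all orders in the interaction. For free relativistic quarks $\xi_j=e^{-E_j/T}$, and we recover the distribution $1/(\gamma^{-1}e^{E/T}+1)$.

**The vacuum is unchanged.** With $x=e^{-m_*/T}$ and $\gamma x<1$, Eq. (8) gives
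$$
\left|\ln\frac{W(\gamma)}{W(1)}\right|\le\frac{2d\,|\gamma-1|\,x}{1-x\max(1,\gamma)} .
$$
At fixed lattice spacing and spatial volume this vanishes as $T\to0$, uniformly in the gauge field. Hadron masses and the lattice scale are therefore those of QCD for every $\gamma$. Interpolation towards pure gauge theory lacks this property, as Ref. [6] points out.

**No new counterterms arise in perturbation theory for $\gamma\le1$.** By Eq. (10), each closed quark loop receives its own boundary phase, which is averaged with total weight one. Ultraviolet divergences are local and independent of boundary phases, so the QCD counterterms remove them.

With $P=(T/V)\ln\mathcal Z$ and the usual vacuum subtraction, the fireball properties discussed in Ref. [4] become lattice observables:
$$
n_f=\frac{\gamma_f}{T}\frac{\partial P}{\partial\gamma_f},\qquad I_{\rm m}=T\frac{\partial}{\partial T}\frac{P}{T^4}\bigg|_\gamma,\qquad\sigma=\frac{\varepsilon+P}{T}-\sum_fn_f\ln\gamma_f .\tag{11}
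$$

### 2.4 Open and hidden strangeness

Let $\langle\cdot\rangle$ denote the ordinary equilibrium average, and for the strange quark put
$$
X_\theta=\tfrac14\ln\frac{\Delta(e^{i\theta})}{\Delta(1)},\qquad G(\theta)=-\frac{\langle X_\theta\rangle}{V}.
$$
Charge conjugation makes $G$ even. In this notation $F=-V^{-1}\ln\langle e^{X_\theta}\rangle$.

Differentiate Eq. (10) at $\gamma=1$ and use Eq. (3). The total equilibrium density $n\equiv n_s$ of Eq. (11) is
$$
n=\frac1{4V}\sum_l|l|\langle w_l\rangle=\mathcal D[G].\tag{12}
$$
It can be measured on existing configurations by changing only the valence boundary condition. Jensen's inequality gives $G\ge F$, and therefore
$$
\boxed{\;n\ \ge\ n_{\rm o}\ \ge\ 0\;}\tag{13}
$$

The difference $n-n_{\rm o}$ defines **hidden strangeness**. To see why, consider a $\phi$ meson, represented by one loop winding forward and a second winding backward. It drops out of $F$, but it receives the weight $\gamma_s^2$ in Eq. (9) and counts twice in $n$.

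The same functions bound the non-equilibrium pressure. *For $\gamma_q=1$ and $0\le\gamma_s<1$,*
$$
\boxed{\;P_{\rm eq}-T[G]_{\gamma_s}\ \le\ P(T,\gamma_s)\ \le\ P_{\rm eq}-T[F]_{\gamma_s}\ \le\ P_{\rm eq}\;}\tag{14}
$$

By Eq. (10), $\mathcal Z(\gamma_s)/\mathcal Z(1)=\langle\exp[X]_{\gamma_s}\rangle$. Jensen's inequality for $\langle\cdot\rangle$ gives the lower bound. Jensen's inequality for $[\cdot]_{\gamma_s}$ gives
$$
\big\langle\exp[X+VF]_{\gamma_s}\big\rangle\le\big[\langle e^{X}\rangle e^{VF}\big]_{\gamma_s}=1,
$$
which is the upper bound. The proof carries over to three undersaturated flavors with a product of three Poisson kernels.

Only the last inequality in each of Eqs. (13) and (14) uses the operator trace in Eq. (1). For rooted quarks that step presumes the usual continuum limit. The other inequalities hold at every lattice spacing and volume.

## 3. Strangeness, Entropy and Hadronization

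### 3.1 Weak coupling

Take three massless flavors and put $\alpha=\alpha_s/\pi$. The pressure at independent chemical potentials is known [16]. Continued to $\mu_f=i\theta_fT$ with $|\theta_f|<\pi$, it reads, through order $\alpha^{3/2}$,
$$
\frac P{T^4}=\frac{8\pi^2}{45}-\frac{2\pi^2}3\alpha+\sum_f\Big\{(1-2\alpha)\,p_f-\frac{2\pi^2}{45}\alpha\Big\}+\frac{16\pi^2}3(\alpha B)^{3/2},\tag{15}
$$
where $B=1+\sum_fb_f$ and
$$
p_f=\frac{7\pi^2}{60}-\frac{\theta_f^2}2+\frac{\theta_f^4}{4\pi^2}=\frac{12}{\pi^2}\sum_{l\ge1}\frac{(-1)^{l+1}\cos l\theta_f}{l^4},
$$
$$
b_f=\frac16-\frac{\theta_f^2}{2\pi^2}=\frac2{\pi^2}\sum_{l\ge1}\frac{(-1)^{l+1}\cos l\theta_f}{l^2}.
$$

Each flavor sum is one quark loop, which Eq. (10) averages separately. For $\gamma_f\le1$, the non-equilibrium pressure is therefore Eq. (15) with
$$
p_f=\frac{12}{\pi^2}L_4(\gamma_f),\qquad b_f=\frac2{\pi^2}L_2(\gamma_f),\qquad L_k(\gamma)=-{\rm Li}_k(-\gamma).
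$$
Near $|\theta|=\pi$ the lowest quark Matsubara mode is soft. By power counting this affects a term of order $\alpha^{3/2}$ in a window of width $\alpha^{1/2}$, so it first contributes at order $\alpha^2$, up to a logarithm.

Eq. (11) now gives
$$
\frac{n_f}{T^3}=(1-2\alpha)\frac{12}{\pi^2}L_3(\gamma_f)+16\,\alpha^{3/2}\sqrt B\,\ln(1+\gamma_f),\qquad\sigma=\frac{4P}T-\sum_fn_f\ln\gamma_f .\tag{16}
$$
These expressions replace the non-equilibrium estimate, Eq. (2) of Ref. [4]. In equilibrium they become
$$
\frac n{T^3}=\frac{9\zeta(3)}{\pi^2}(1-2\alpha)+8\sqrt6\,\ln2\;\alpha^{3/2},\qquad
\frac\sigma{T^3}=\frac{19\pi^2}9\Big(1-\frac{54}{19}\alpha+\frac{144\sqrt6}{19}\alpha^{3/2}\Big),
$$
and hence
$$
\frac sS=\frac{81\,\zeta(3)}{38\pi^4}\Big\{1+\frac{16}{19}\alpha-6.17\,\alpha^{3/2}+O(\alpha^2\ln\alpha)\Big\}.\tag{17}
$$
The prefactor is the known free Fermi gas value $1/38.0$. The first correction raises the ratio, as anticipated in Ref. [4], but the next one has the opposite sign. As with the pressure itself, the series is not quantitatively useful at fireball temperatures.

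We can now see how much is convention. Counting quasi-particles of asymptotic mass $m_\infty^2=4\pi^2\alpha T^2/3$ changes the free density by $-3\ln2\,m_\infty^2T/\pi^2$. This is a relative correction of $-2.53\,\alpha$, where Eq. (16) has $-2\alpha$. The two counts differ by $0.17\,\alpha_s$, or 5% at $\alpha_s=0.3$.

The difference comes from the forward annihilation graph $s\bar s\to g\to s\bar s$. In that graph one loop winds forward and then backward, and Eq. (9) counts only its net winding. A pair in the annihilation channel is thus treated as part of the gluon field. For the same reason a term $-2\pi^2\alpha/45$ per flavor survives in Eq. (15) at $\gamma_f=0$. By the uniqueness proved in Sect. 2.2, no continuous linear functional of the equilibrium pressure can remove this difference.

### 3.2 Analysis of lattice data

#### 3.2.1 Results: strangeness and entropy in QGP

Published susceptibilities allow two truncated evaluations of Eq. (2). Matching the harmonics $l=1,2$ to $\chi_2$ and $\chi_4$ gives
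$$
n_{\rm o}/T^3\simeq(7\chi_2-\chi_4)/6 .\tag{18}
$$

In an ideal gas the error of this formula is known. Consider a mode of unit strangeness and occupation $f$, with upper signs for fermions. It contributes $v=f(1\mp f)$ to $\chi_2$ and $v(1\mp6v)$ to $\chi_4$. Eq. (18) therefore misses
$$
f-(v\pm v^2)=f^3(2\mp f)\ge0 .
$$
Among Boltzmann hyperons, it misses nothing for $\Xi$ and six units per $\Omega$. It is thus a lower bound for ideal mixtures of these carriers, and it is 2.8% low for free massless quarks.

At high temperature we can instead keep the Taylor polynomial $F/T^3=\chi_2\theta^2/2-\chi_4\theta^4/24$. By Eq. (15) this is exact for massless quarks through order $\alpha$. The Fourier series for $b_f$ and $p_f$, with Eq. (3), give $\mathcal D[\theta^2]=4\ln2$ and $\mathcal D[\theta^4]=8\pi^2\ln2-36\zeta(3)$. Hence
$$
n_{\rm o}/T^3\simeq1.386\,\chi_2-0.477\,\chi_4 .\tag{19}
$$

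At 155 MeV I take $\chi_2$ from Ref. [17], and $\chi_4/\chi_2=1.55(12)$ from Ref. [18], which uses a different lattice action. At 400 MeV I use Refs. [19,20]. The entropy is rounded from Ref. [21].

| $T$ [MeV] | $\chi_2$ | $\chi_4$ | Eq. (18) | Eq. (19) | $\sigma/T^3$ | $n_{\rm o}/2\sigma$ |
|---|---|---|---|---|---|---|
| 155 | 0.266(6) | 0.41(3) | 0.242(7) | – | 5.4 | 0.022 |
| 400 | 0.922(6) | 0.485(4) | 0.995(7) | 1.047(9) | 17.2 | 0.029–0.030 |

The errors shown come from the susceptibilities alone. The entropy is uncertain by 5–10%, and the truncation error in the interacting theory is not bounded. These entries are therefore estimates.

They indicate that the rule $n_{\rm o}=T^3\chi_2$ needs a correction factor of 0.91 at the crossover and 1.08–1.14 at 400 MeV. Open strangeness per entropy then rises by about 30–35% between these temperatures, where the uncorrected rule gives about 9%. The QGP value is close to the 0.03 used in Ref. [4]. By Eq. (13), hidden strangeness can only increase it.

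#### 3.2.2 Results: hadronization universality

Eq. (11) defines $I_{\rm m}$ for a non-equilibrium partonic fireball. In a pion gas, however, light-quark annihilation is not a small effect. Quark-flow counting suggests that Eq. (9) then gives the weight $\gamma_q^2$ to four states of pion mass rather than three. On the hadronic side I therefore work directly with the equilibrium pressure.

Write the pressure at three imaginary chemical potentials as $\sum_{\mathbf k}P_{\mathbf k}(T)e^{i\mathbf k\cdot\boldsymbol\theta}$, extending the sectors of Refs. [9,10]. Consider an isospin-symmetric ideal gas of $q\bar q$ mesons and $qqq$ baryons, with every hadron fugacity below $e^{m_h/T}$. Its SHM pressure is
$$
P=P_{\rm eq}+\sum_{\mathbf k}P_{\mathbf k}\left(\gamma_q^{|k_u|+|k_d|}\gamma_s^{|k_s|}-1\right)+\sum_{l\ge1}P_{(l,-l,0)}\left(\gamma_q^{2l}-1\right)+\delta P_0 .\tag{20}
$$

To see this, note that the $l$-th quantum statistics term of a hadron has $\mathbf k$ equal to $l$ times its net flavor content. Unless the hadron is a flavor-neutral meson, the SHM multiplies this term by exactly the power in the first sum. Neutral isovector mesons have the same pressure as their positive partners, which gives the second sum.

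The remainder $\delta P_0$ is the change in the pressure of isoscalar mesons. For $\gamma_q,\gamma_s\ge1$ it is non-negative. Its contribution to $I_{\rm m}$ is also non-negative, since each Bose term $(m/T)^2K_2(lm/T)$ grows with $T$. Dropping $\delta P_0$ thus gives lower bounds on the SHM values of $P$ and $I_{\rm m}$ in terms of lattice observables.

A weaker form can be evaluated now. If $\gamma_s\ge\gamma_q\ge1$, every meson term is multiplied by at least $\gamma_q^2$ and every Boltzmann baryon term by at least $\gamma_q^3$. The equilibrium baryon pressure is $T^4\chi_2^B$, so
$$
P\ge\gamma_q^2\left\{P_{\rm eq}+(\gamma_q-1)T^4\chi_2^B\right\},\qquad
I_{\rm m}\ge\gamma_q^2\left\{I_{\rm eq}+(\gamma_q-1)\,T\,\frac{d\chi_2^B}{dT}\right\}.\tag{21}
$$

At $T=140$ MeV, Refs. [17,21] give $P_{\rm eq}/T^4\simeq0.53$, $I_{\rm eq}\simeq1.46$, $\chi_2^B\simeq0.053$ and $T\,d\chi_2^B/dT\simeq0.37$. Ref. [21] anchors its pressure to the hadron gas at 130 MeV. With $\gamma_q=1.6$, these central values imply $P\gtrsim72$ MeV/fm³ and $I_{\rm m}\gtrsim4.3$. Both are compatible with the fit results of Ref. [4].

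The fitted $I_{\rm m}\simeq5$ is thus mostly accounted for by the lattice trace anomaly at the hadronization temperature, multiplied by $\gamma_q^2$. It need not be related to the equilibrium peak near 200 MeV, with which Ref. [4] compares it.

## 4. Conclusions

The strangeness content of QCD matter can be defined without choosing between quarks and hadrons. Eq. (2) gives its open part and Eq. (12) the total. Chemical non-equilibrium is described by the positive weight of Eq. (9), and Eq. (14) bounds the undersaturated pressure by equilibrium measurements. This supplies the link between L-QCD and the variables $s/S$ and $\gamma$ that Ref. [4] asked for, and that Refs. [5,6] replaced by models.

Three limitations remain. The count treats pairs in the annihilation channel as equilibrated, which matters at order $\alpha_s$ in the plasma and more strongly for light pseudoscalar mesons. The continuum limit of Eq. (9) is supported here only by perturbation theory, and only for $\gamma\le1$. The numerical values of $s/S$ rest on truncations.

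The last limitation can be removed with present methods. Measuring the net strange quark density at a few imaginary chemical potentials would determine open strangeness through the crossover, and valence measurements on existing ensembles would add the hidden part.
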